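\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\br}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\begin{document}

\begin{center}
{\Large\bf $U$--Spin Violation in Radiative Hyperon Decay Amplitudes\\[2mm]
to All Orders in Flavor Symmetry Breaking}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The decays $\Sigma^*\to\gamma\Sigma$ and $\Xi^*\to\gamma\Xi$ are treated
analytically in the slow rotator approach to the $SU(3)$ Skyrme model, with no
expansion in flavor symmetry breaking. The $U$--spin selection rule for the
negatively charged channels is replaced by an exact identity that holds for every
soliton profile. When the effective collective potential rises towards the strange
direction, as it always does for the rigid rotator, and the radial weights of the
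current do not, this identity gives closed lower and upper bounds on the forbidden
$E2$ amplitudes. For the rigid rotator the lower bound is exact at first order, and
the two bounds have the same leading term at strong breaking. Bounds for the
complete $M1$ operator follow under an explicit condition on its subleading terms.
Under these conditions the forbidden amplitudes cannot vanish or change sign, and
$E2/M1$ is negative in all five channels.
\end{abstract}

\noindent{\it PACS: 12.39.Dc, 13.40.Hq, 11.30.Hv.}\\
{\it Keywords: Skyrmion, Slow Rotator, Radiative Hyperon Decays, $U$--Spin,
Maximum Principle.}

\section{Introduction}

Two radiative decays of the strange $\frac32^+$ baryons have now been observed,
$\Sigma^{*0}\to\gamma\Lambda$ and $\Sigma^{*+}\to\gamma\Sigma^+$. The second has a
width of $250\pm57^{+34}_{-41}$\,keV \cite{CLAS}. For its isospin partner
$\Sigma^{*-}\to\gamma\Sigma^-$ there is only an upper limit of 9.5\,keV
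\cite{SELEX}. This decay and $\Xi^{*-}\to\gamma\Xi^-$ are forbidden by $U$--spin
\cite{Li73}, so their amplitudes measure flavor symmetry breaking directly.

In the Skyrme model these decays were computed in the bound state approach
\cite{Sch95} and in the rigid rotator approach (RRA) \cite{Ab96}. Haberichter,
Reinhardt, Scoccola and Weigel \cite{HRSW} then used the slow rotator approach (SRA)
\cite{Sch92}, in which the soliton adapts to its flavor orientation. They found
numerically that the widths fall quickly with strangeness, that the two forbidden
widths stay very small, and that all $E2/M1$ ratios are negative. The rotator
calculations keep all orders in the symmetry breaking, but only for the parameter
sets studied. They do not tell whether the forbidden amplitudes are protected, or
whether they can pass through zero.

Later analytic work relies on expansions. The $1/N_C$ analysis of ref.~\cite{LM04}
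gives $0.58\pm0.70$\,keV and $0.68\pm0.82$\,keV for the forbidden widths, both
compatible with zero. The full operator basis is given in ref.~\cite{Je12}, and
chiral loops are treated in refs.~\cite{Bu93,FM21}. Closest to our subject is the
chiral quark--soliton calculation of ref.~\cite{Kim05}, which gives the $M1$
amplitudes in closed form at first order in the strange quark mass. At the same
order ref.~\cite{KK20} obtains a positive $E2/M1$ ratio for $\Xi^{*-}$.

Here we derive an exact expression for the forbidden amplitudes in the model of
ref.~\cite{HRSW}, and from it bounds that hold at any strength of the symmetry
breaking. To our knowledge neither has been given before. Several ingredients are
known. The reduction of the eigenvalue problem to ordinary differential equations is
due to Yabu and Ando \cite{Ya88}. The radial Casimir operator belongs to the theory
of matrix valued spherical functions on $SU(3)/U(2)$ \cite{GPT}, and such operators
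were read as generators of Markov processes in ref.~\cite{Ig11}. Combining a ladder
operator with a maximum principle \cite{PW} is a standard technique.

Section 2 describes the collective wave functions and states inequalities for them.
Section 3 contains the exact transition amplitudes. In section 4 we obtain the
bounds and compare with earlier calculations. Section 5 sums up, and the appendix
proves the inequalities of section 2.

\section{The Model}

The SRA Hamiltonian for the collective rotation $A\in SU(3)$ is \cite{Sch92,HRSW}
\begin{equation}
H=E+\Big(\frac1{2\alpha^2}-\frac1{2\beta^2}\Big)\boldsymbol J^2
+\frac12\Big\{\frac1{2\beta^2},C_2\Big\}-\frac3{8\beta^2},
\qquad C_2=\sum_{a=1}^8R_a^2,
\end{equation}
with the constraint $Y_R\equiv2R_8/\sqrt3=1$. The coefficients depend on the
strangeness changing angle $\nu$. We set $x=\sin^2\nu$ and $y=1-x$, and a prime
denotes $d/dx$. We assume that $E$, $\alpha^2>0$ and $\beta^2>0$ are smooth on
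$[0,1]$; the meson action need not be specified. Each baryon is the lowest state
with its quantum numbers.

We work with the complex conjugate wave functions, on which the generators act by
$R_aA=A\lambda_a/2$. Write
\begin{equation}
A=\begin{pmatrix}\ell&z\\ w&\zeta\end{pmatrix},\qquad
A_\nu=\begin{pmatrix}\sqrt y&0&-\sqrt x\\0&1&0\\ \sqrt x&0&\sqrt y\end{pmatrix},
\end{equation}
where $\ell$ is a $2\times2$ block and $|\zeta|^2=y$. Every $A$ arises from an
$A_\nu$ by left and right $U(2)$ rotations, and the Haar measure reduces to
$2x\,dx$. The spinor operator $K_1=R_4+iR_5$, $K_2=R_6+iR_7$ raises $Y_R$ by one.
For $i,j=1,2$ it obeys
\begin{equation}
K_iA_{f3}=A_{fi},\qquad K_i\bar A_{fj}=-\delta_{ij}\bar A_{f3},\qquad
K_iA_{fj}=K_i\bar A_{f3}=0 ,
\label{Krule}
\end{equation}
and
\begin{equation}
C_2=K_i^\dagger K_i+\boldsymbol J^2+\tfrac34Y_R^2+\tfrac32Y_R .
\label{cas}
\end{equation}
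For a function $p(x)$ one has $\frac12\{p^2,C_2\}=pC_2p-xy\,p'^2$. The substitution
$\Psi=\beta\Phi$ therefore turns $H\Psi=m_B\Psi$ into
\begin{equation}
(K_i^\dagger K_i+\U)\Phi=0,\qquad
\U=2\beta^2\Big[E+\frac{J(J+1)}{2\alpha^2}-m_B\Big]+\frac32
-xy\frac{\beta'^2}{\beta^2}.
\label{eig}
\end{equation}
Zero is the lowest eigenvalue of $K^\dagger K+\U$ in the sector of the baryon,
because $H-m_B\ge0$ there.

We need the states with strangeness $-n$, $n=1,2$, and isospin $I=(3-n)/2$. In the
symmetric limit their wave function $\Phi^0$ consists of $2I$ factors $\ell$,
symmetrized in flavor and in spin, and $n$ factors $w$, coupled to spin $J$. By
eq.~(\ref{Krule}), $K\Phi^0=0$. At $A_\nu$ the isospin projection $m$ and spin
projection $M$ of any wave function with these quantum numbers are tied by
$M=m+n/2$. We label the components by $k=m+I$ and write
\begin{equation}
\Phi_k=h_k(x)\,\Phi^0_k,\qquad \Phi_k^0=C_k\,x^{n/2}y^{k/2},\qquad
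C_k=\big|\langle I\,m;\tfrac n2\,\tfrac n2|J\,M\rangle\big| .
\label{comp}
\end{equation}
The sign of the Clebsch--Gordan coefficient does not depend on $k$. The components
are listed in table~\ref{t1}.

\begin{table}[h]
\caption{\label{t1}Components of the collective wave functions, starting from
$k=0$.}
\medskip
\centering
\begin{tabular}{|l||c|c|c|}\hline
 &$m$&$M$&$C_k^2$\\ \hline\hline
$\Sigma$&$-1,\ 0$&$-1/2,\ 1/2$&$2/3,\ 1/3$\\
$\Sigma^*$&$-1,\ 0,\ 1$&$-1/2,\ 1/2,\ 3/2$&$1/3,\ 2/3,\ 1$\\
$\Xi$&$-1/2$&$1/2$&$2/3$\\
$\Xi^*$&$-1/2,\ 1/2$&$1/2,\ 3/2$&$1/3,\ 1$\\ \hline
\end{tabular}
\end{table}

For smooth $\Phi$ the $h_k$ are smooth on $[0,1]$ and coincide at $x=0$. Indeed,
every term of the Taylor series about $w=0$ has $n$ more factors $w$ than $\bar w$,
and the lowest term is fixed up to a constant by the Wigner--Eckart theorem. About
$\zeta=0$ the $k$th component likewise has $k$ more factors $\bar\zeta$ than
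$\zeta$.

Covariantly, $\Phi=h(x,\hat M)\Phi^0$, where $\hat M$ represents the matrix
$w_i\bar w_j/x-\delta_{ij}/2$ on the spin index. At $A_\nu$, eq.~(\ref{Krule}) gives
$K_1x=-\sqrt{xy}$, $K_2x=K_1\hat M=0$ and $K_2\hat M=-\sqrt{y/x}\,J_+$. Hence
\begin{equation}
K\Phi=\sqrt{xy}\sum_k\Big(u_k\,|\!\uparrow\rangle-\omega_k\,|\!\downarrow\rangle
J_+\Big)\Phi^0_k,\qquad u_k=-h_k',\qquad \omega_k=\frac{h_{k+1}-h_k}x .
\label{KPhi}
\end{equation}
Put $c_k^+=(J-M)(J+M+1)$ and $c_k^-=(I+m)(I-m+1)$. Then
\begin{equation}
\int dA\,|K\Phi|^2\propto\sum_kC_k^2\int_0^1dx\,x^{n+2}y^{k+1}
\big(u_k^2+c_k^+\omega_k^2\big).
\label{form}
\end{equation}
We vary this form and use $c_k^+C_k^2=c_{k+1}^-C_{k+1}^2$. Equation~(\ref{eig})
becomes $Lh=\U h$, with
\begin{equation}
(Lh)_k=xy\,h_k''+\big[(n+2)y-(k+1)x\big]h_k'+y\,c_k^+\omega_k-c_k^-\omega_{k-1}.
\label{L}
\end{equation}

Next we project eq.~(\ref{KPhi}) on total spin $J\pm\frac12$. The result equals the
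same projection of $\sqrt{xy}\,|\!\uparrow\rangle\sum_k\xi_k^\pm\Phi_k^0$, where
\begin{equation}
\xi_k^+=u_k-(J-M)\,\omega_k,\qquad \xi_k^-=u_k+(J+M+1)\,\omega_k ,
\label{xi}
\end{equation}
and $\xi^-_k$ occurs only for $M<J$. Thus the $\xi^\pm_k$ are the coefficients, in
the sense of eq.~(\ref{comp}), of a function with $Y_R=2$. Its reference function
$[\bar\zeta\,w\otimes\Phi^0]_{J\pm1/2}$ is again annihilated by $K$. On these
coefficients $-K^\dagger K$ therefore acts as the operator $L^\pm$ obtained from
eq.~(\ref{L}) by
\[
(n,k,J,M)\to(n+1,\;k+1,\;J\pm\tfrac12,\;M+\tfrac12)
\]
in its coefficients, at fixed $I$ and $m$. Since $K$ commutes with $C_2$,
eq.~(\ref{cas}) yields
\begin{equation}
(L^\pm-\Delta_\pm-\U)\,\xi^\pm=-\U'h,\qquad
\Delta_+=J+\tfrac92,\qquad \Delta_-=\tfrac72-J .
\label{inter}
\end{equation}
So $(\Delta_+,\Delta_-)=(5,3)$ for $J=\frac12$ and $(6,2)$ for $J=\frac32$.

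Up to here no property of $\U$ was used. For the inequalities we assume that both
baryons of a transition satisfy
\begin{equation}
0<g_-\le\U'(x)\le g_+\qquad(0\le x\le1).
\label{hyp}
\end{equation}
In the RRA the moments of inertia are constant and $E$ is linear and increasing in
$x$. Then eq.~(\ref{hyp}) holds with $g_-=g_+=g\equiv2\beta^2E'$, however large the
symmetry breaking is. In the SRA it is a condition on the profiles. Let
\begin{equation}
\kappa_D(g)=\tfrac12\big(\sqrt{D^2+4g}-D\big).
\end{equation}
The appendix shows that under eq.~(\ref{hyp}) the lowest state is unique and, with a
suitable overall sign, satisfies
\begin{gather}
h_k>0,\qquad \omega_k\ge0,\label{pos}\\
\kappa_{\Delta_\pm}(g_-)\;\le\;\frac{\xi_k^\pm}{h_k}\;\le\;
\frac{\kappa_{\Delta_\pm-(n+3)/2}(g_+)}{\sqrt y},\label{slope}\\
\sqrt y\,h_1\le h_0\qquad\mbox{for the }\Sigma .\label{ratio}
\end{gather}
By eq.~(\ref{xi}), $u_k$ is a convex combination of $\xi_k^+$ and $\xi_k^-$. Hence
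also $u_k\ge\kappa_{\Delta_+}(g_-)h_k$.

\section{Current Matrix Elements}

We take the multipole operators from ref.~\cite{HRSW}. For photon momentum $q$ they
are
\begin{align}
\hat E&=-\frac{8\pi}{15}\,\frac{W_0}{\alpha^2}\,D_{{\rm em},3}R_3,\\
\hat M_{\rm em}&=-\frac{4\pi}3\Big[W_1D_{{\rm em},3}
+W_3\,d_{3ab}D_{{\rm em},a}D_{8b}
-\frac12\Big\{\frac{W_2}{\beta^2},\,d_{3ab}D_{{\rm em},a}R_b\Big\}\Big],
\end{align}
with the sums running over $a,b=4,\dots,7$. Here $W_0=\int dr\,r^2j_2(qr)V_0$ and
$W_i=\int dr\,r^3j_1(qr)V_i$ for $i=1,2,3$, with the radial functions $V_i$ of that
paper. We treat the $W_i$ as arbitrary smooth functions of $x$. The term $W_2$ comes
from the Wess--Zumino action, and $W_3\propto f_\pi^2-f_K^2$.

The charge matrix is ${\rm diag}(1,0,0)-\frac13$, so only the $u$ row of $A$ enters.
With $\sigma_1=1$ and $\sigma_2=-1$ define
\begin{equation}
D=\sum_i\sigma_i|\ell_{ui}|^2,\qquad
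N=-\sum_i\sigma_i\big(z_u\bar\zeta\,w_i\bar\ell_{ui}+{\rm c.c.}\big),\qquad
Z=\sum_i\sigma_i\,z_u\bar\ell_{ui}K_i .
\end{equation}
From $d_{344}=d_{355}=-d_{366}=-d_{377}=\frac12$ and eq.~(\ref{Krule}) one finds
\[
D_{{\rm em},3}=D,\qquad d_{3ab}D_{{\rm em},a}D_{8b}=\tfrac{\sqrt3}2N,\qquad
2d_{3ab}D_{{\rm em},a}R_b=Z+Z^\dagger+D,
\]
and $[Z,p]+{\rm h.c.}=p'N$ for any real $p(x)$. Passing from $\Psi$ to $\Phi$
multiplies each weight by $\beta^2$. Between the functions $\Phi$, at physical spin
projection $\frac12$, the operators become
\begin{equation}
\hat E\to\frac{4\pi}{15}\,eD,\qquad
\hat M_{\rm em}\to-\frac{4\pi}3\big(aD+bN+tZ+Z^\dagger t\big),
\label{ops}
\end{equation}
with the weights
\begin{equation}
e=\frac{\beta^2W_0}{\alpha^2},\qquad t=-\frac{W_2}2,\qquad a=\beta^2W_1+t,\qquad
b=\frac{\sqrt3}2\beta^2W_3+\frac{t'}2 .
\end{equation}

From now on a star marks the $J=\frac32$ state, and $k$ runs over the components of
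the $J=\frac12$ state. We abbreviate
\begin{equation}
\tau=\tfrac12-M,\quad \tau^*=\tfrac52+M,\qquad
\xi=\xi^+=u-\tau\omega,\quad \xi^*=\xi^{*-}=u^*+\tau^*\omega^* .
\end{equation}
The charge state is labeled by $\epsilon=I_3/I$, so the forbidden channels have
$\epsilon=-1$.

Consider first $\varphi(x)D$ with any weight $\varphi$. The function $D$ is a
component of the tensor $\ell_{fi}\bar\ell_{f'j}$. At $A_\nu$ this tensor equals
$\sum_{ij}\ell_{ii}\ell_{jj}\,|i\rangle\langle j|_{\rm flavor}\otimes
|i\rangle\langle j|_{\rm spin}$. The averages over left and right rotations follow
from the Wigner--Eckart theorem. Up to common factors, the flavor average replaces
$ij=11,22,12,21$ by
\[
I+1+\epsilon m,\qquad I+1-\epsilon m,\qquad \epsilon I_+,\qquad \epsilon I_- .
\]
The spin average replaces $11$ and $22$ by $+1$ and $-1$. It replaces $12$ by $1$
for $M=-\frac12\to\frac12$. It replaces $21$ by $-1$ for $\frac12\to-\frac12$ and by
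$-\sqrt3$ for $\frac32\to\frac12$. With table~\ref{t1} the matrix element is a fixed
constant times $\sum_k\int dx\,x^{n+1}y^k\varphi\sum_{ij}\rho^{ij}_k$, where
\begin{equation}
\begin{aligned}
\rho^{11}_k&=-y\,(I+1+\epsilon m)\,h_kh_k^*,&\qquad
\rho^{22}_k&=(I+1-\epsilon m)\,h_kh_k^*,\\
\rho^{12}_k&=-\epsilon\,y\,\tau\,h_{k+1}h_k^*,&
\rho^{21}_k&=\epsilon\,y\,\tau^*h_kh_{k+1}^* .
\end{aligned}
\label{dens}
\end{equation}
We write this integral as $s[\varphi]+\epsilon\,v[\varphi]$, the sum of an isoscalar
and an isovector part, and introduce
\[
\br{F}=\sum_k\int_0^1dx\,x^{n+2}y^kF_k .
\]
Then
\begin{equation}
s[\varphi]=(I+1)\br{\varphi\,hh^*}.
\label{s}
\end{equation}
For $\epsilon=-1$ we use $\tau^*-\tau=n+2+2m$ and $m+I=k$ to get
\[
-\sum_{ij}\rho^{ij}_k=\big[(n+2)y-(k+1)x\big]h_kh^*_k
+xy\,\big(\tau^*h_k\omega_k^*-\tau\,\omega_kh_k^*\big).
\]
Multiplied by $x^{n+1}y^k$, the square bracket is the derivative of
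$x^{n+2}y^{k+1}$, which vanishes at both ends. An integration by parts gives
\begin{equation}
\boxed{\;v[\varphi]-s[\varphi]=
\br{y\,\{\varphi\,(h\xi^*+h^*\xi)-\varphi'hh^*\}}\;}
\label{master}
\end{equation}
This identity takes the place of the selection rule. It holds for arbitrary wave
functions and weights. Symmetric wave functions have $\xi=\xi^*=0$, so for constant
$\varphi$ we recover the zero of ref.~\cite{Li73}.

The other operators in eq.~(\ref{ops}) require no new calculation. At $A_\nu$ the
matrix $-z\bar\zeta w$ has the single entry $x\,\ell_{11}$. The density of $N$ is
therefore $x(\rho^{11}+\rho^{12})+x(\rho^{11}+\rho^{21})$. In the matrix element of
$Z$, the spinor $\bar\ell$ and the final baryon couple to spin one at most, so only
the spin one part of $K\Phi^*$ contributes. By eq.~(\ref{xi}) the density of $Z$ is
$-x(\rho^{11}+\rho^{12})$ with $h^*$ replaced by $\xi^*$. In the matrix element of
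$Z^\dagger$, the spinor $\ell$ and the initial baryon couple to spin one at least,
so only the spin one part of $K\Phi$ contributes. Its density is
$-x(\rho^{11}+\rho^{21})$ with $h$ replaced by $\xi$.

Since $I+1-m-\tau=2$ and $I+1-m+\tau^*=5$, the complete $M1$ amplitude
$s_M+\epsilon v_M$ is given by
\begin{align}
s_M&=s[a]+(I+1)\br{y\,\{t\,(h\xi^*+h^*\xi)-2b\,hh^*\}},\label{sM}\\
v_M-s_M&=v[a]-s[a]-X,\label{vM}\\
X&=\br{y\,\{(2h-\tau x\omega)(t\xi^*-bh^*)+(5h^*+\tau^*x\omega^*)(t\xi-bh)\}} .
\label{X}
\end{align}
The definition $E2/M1=\frac54\langle\hat E\rangle/\langle\hat M_{\rm em}\rangle$ of
ref.~\cite{HRSW} becomes
\begin{equation}
\frac{E2}{M1}=-\frac14\,\frac{s[e]+\epsilon\,v[e]}{s_M+\epsilon\,v_M}.
\label{em}
\end{equation}

\section{Analytical Results}

We now assume eq.~(\ref{hyp}) and measure $U$--spin violation by
\begin{equation}
\delta=\frac vs-1,\qquad {\cal R}=\frac{v-s}{v+s}=\frac\delta{2+\delta}.
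\end{equation}
For each multipole ${\cal R}^2$ equals
$\Gamma(\Sigma^{*-}\to\gamma\Sigma^-)/\Gamma(\Sigma^{*+}\to\gamma\Sigma^+)$ or
$\Gamma(\Xi^{*-}\to\gamma\Xi^-)/\Gamma(\Xi^{*0}\to\gamma\Xi^0)$.

\medskip\noindent{\it The $E2$ amplitude and the leading $M1$ term.}
Let $\varphi>0$, and let $\lambda_-$ and $\lambda_+$ be the minimum and maximum of
$\lambda=-\varphi'/\varphi$. Define
\begin{equation}
\begin{gathered}
\Omega=\kappa_2(g_-)+\kappa_5(g_-)+\lambda_-,\qquad
\Lambda=\kappa_5(g_-)+\kappa_6(g_-)+\lambda_-,\\
P=\kappa_{(7-n)/2}(g_+)+\kappa_{(1-n)/2}(g_+)+\max(\lambda_+,0).
\end{gathered}
\end{equation}
Suppose $\Lambda>0$, which is automatic if $\varphi$ does not increase. Then
$\Omega>\Lambda>0$, and our first result is
\begin{equation}
\boxed{\;\Omega\,\max\Big\{\frac19,\ \frac{1-(n+3)/\Lambda}{I+1}\Big\}
\;\le\;\delta[\varphi]\;\le\;\frac P{I+1}\;}
\label{main}
\end{equation}
In particular ${\cal R}[\varphi]\ge\Omega/(18+\Omega)$ for both $\Sigma^*$ and
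$\Xi^*$.

To prove this, let $\langle F\rangle=\br{\varphi hh^*F}/\br{\varphi hh^*}$. By
eq.~(\ref{pos}) this is an average with a positive weight. Equations~(\ref{s}) and
(\ref{master}) say
\begin{equation}
\delta[\varphi]=\frac1{I+1}\Big\langle y\Big(\frac\xi h+\frac{\xi^*}{h^*}
+\lambda\Big)\Big\rangle .
\label{avg}
\end{equation}
With eq.~(\ref{slope}) we get $\Omega\langle y\rangle\le(I+1)\delta\le P$. It
remains to bound $\langle y\rangle$ from below.

Each $G_k=\varphi h_kh_k^*$ obeys $G_k'\le-\Lambda G_k$, and so does $y^kG_k$.
Multiplying by $x^{n+3}$ and integrating by parts gives
$\Lambda\langle x\rangle\le n+3$. This is the second entry of the maximum.

For the first entry, note that the $\Xi$ weight is $x^4G_0$ and the $\Sigma$ weight
is $x^3(1+y)\,\bar G$ with $\bar G=(G_0+yG_1)/(1+y)$. The function $\bar G$
decreases, because $G_0$, $G_1$ and $y/(1+y)$ decrease and $G_1\ge G_0$. By
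Chebyshev's integral inequality, $\langle y\rangle$ is at least its value for the
weights $x^4$ and $x^3(1+y)$. These values are $\frac16$ and $\frac29$, both equal
to $(I+1)/9$. This proves eq.~(\ref{main}).

\medskip\noindent{\it The complete $M1$ amplitude.}
Assume
\begin{equation}
a>0,\qquad a'\le0,\qquad t\ge0,\qquad t'\le0,\qquad b\le0 .
\label{hypM}
\end{equation}
These are the signs expected for a soliton that is rigid or shrinks with $x$. At
small $q$, for instance, $t$ is proportional to the squared baryon radius. Take
$\Omega$ and $P$ for $\varphi=a$ and put
\begin{equation}
\theta=\max\frac ta,\qquad \eta=\max\frac{|b|}a,\qquad
\chi=1-6\theta-\eta-\frac{8\eta}\Omega .
\end{equation}
If $\chi>0$, our second result is
\begin{equation}
\boxed{\;{\cal R}_M\ \ge\ \chi\,{\cal R}[a]\ \ge\ \frac{\chi\,\Omega}{18+\Omega},
\qquad \delta_M\le\frac{P+\eta/32}{I+1}\;}
\label{mainM}
\end{equation}
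For $\Xi^*\to\gamma\Xi$ one has in addition ${\cal R}_M\le{\cal R}[a]$.

The lower bound needs an estimate of $X$. Both $t\xi^*-bh^*$ and $t\xi-bh$ are
non-negative. Furthermore $\xi\le u$, $\tau^*\le3$ and
$0\le\omega^*=(\xi^{*-}-\xi^{*+})/4\le\xi^*/4$. Hence
\[
X\le\br{y\,\{(2t+\tfrac34|b|)\,h\xi^*+5t\,h^*\xi+7|b|\,hh^*\}}
+\br{y\,\tau^*t\,x\omega^*u}.
\]
We integrate the last term by parts and use $t'\le0$ and $(x\omega^*)'\le u^*$:
\begin{align*}
\br{y\,\tau^*t\,x\omega^*u}
&=\sum_k\tau^*\int_0^1dx\;h_k\,\big(x^{n+2}y^{k+1}\,t\;x\omega_k^*\big)'\\
&\le\br{y\,\tau^*t\,h\,\{u^*+(n+2)\omega^*\}}\le\tfrac{15}4\br{y\,t\,h\xi^*}.
\end{align*}
The last step uses $n+2-\tau^*\le1$.

Now write $v-s$ for $v[a]-s[a]$. Equations~(\ref{master}) and (\ref{slope}) give
$\br{ya(h\xi^*+h^*\xi)}\le v-s$ and $\br{ya\,hh^*}\le(v-s)/\Omega$. Therefore
\[
v_M-s_M\ge\chi\,(v-s),\qquad
0\le2(s_M-s)\le\Big(4\theta+\frac{8\eta}\Omega\Big)(v-s)\le(1-\chi)(v-s).
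\]
Inserting both into ${\cal R}_M=(v_M-s_M)/(2s_M+v_M-s_M)$ gives
${\cal R}_M\ge\chi{\cal R}[a]$.

For the upper bound we use $s_M\ge s$. In the $\Xi$ channel $\tau=0$, so $X\ge0$ and
$\delta_M\le\delta[a]$. In the $\Sigma$ channel eq.~(\ref{ratio}) gives
$y(\tau x\omega-2h)\le\sqrt y(1-3\sqrt y)h$. With eq.~(\ref{slope}) and $t\le a$ it
follows that
\[
-X\le\br{\{a\,(1-\sqrt y)\,\kappa_0(g_+)+|b|\sqrt y\,(1-8\sqrt y)\}\,hh^*}.
\]
The first term and the term $ya\,h\xi^*$ of eq.~(\ref{master}) add up to at most
$\kappa_0(g_+)\,a\,hh^*$. The second is at most $\eta\,a\,hh^*/32$. This completes
the proof of eq.~(\ref{mainM}).

\medskip\noindent{\it Consequences.}
Let the conditions of eq.~(\ref{main}) hold for $\varphi=e$, together with those of
eq.~(\ref{mainM}). Then $0<s<v$ for both multipoles. The forbidden amplitudes are
nonzero and opposite in sign to the allowed ones. This is also the sign that the
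quark model obtains from $|\mu_s|<|\mu_d|$ \cite{LiM92}. By eq.~(\ref{em}), $E2/M1$
is negative in all five $\Sigma^*\to\gamma\Sigma$ and $\Xi^*\to\gamma\Xi$ channels.
The positive value for $\Xi^{*-}$ in ref.~\cite{KK20} cannot arise under these
conditions; that model has additional operators in both the Hamiltonian and the
current.

All conditions become explicit for the RRA with $f_K=f_\pi$ and $L_9=0$ at small
$q$. The weights $e$, $a$, $t$ are then positive constants and $b=0$. The radial
functions of ref.~\cite{HRSW} give $\int dr\,r^4V_1=3\alpha^2/8\pi$ and
$\int dr\,r^4V_2=-\langle r^2\rangle_B/8\pi$, where $\langle r^2\rangle_B$ is the
mean square radius of the baryon density. Thus for $q\to0$
\begin{equation}
\theta=\frac{\langle r^2\rangle_B}{\langle r^2\rangle_B+6\alpha^2\beta^2},\qquad
\chi>0\iff\alpha^2\beta^2>\tfrac56\langle r^2\rangle_B ,
\end{equation}
and no restriction on $g$ is left.

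At weak breaking with constant $\U'=g$, eq.~(\ref{inter}) gives $\xi/h=g/5$ and
$\xi^*/h^*=g/2$. For a constant weight, $\delta=7g/90+O(g^2)$, which is also the
first order value of the lower bound in eq.~(\ref{main}). With $a'$ and $b$ constant
and of first order, eqs.~(\ref{sM})--(\ref{X}) reduce to
\begin{equation}
{\cal R}_M\simeq\frac1{18\,a}\Big[(a-5t)\frac g5+(a-2t)\frac g2+7b-a'\Big].
\label{first}
\end{equation}
This can be checked against ref.~\cite{Kim05}, in whose notation $a=w_1-w_2/2$,
$t=-w_2/2$ and $b=w_4/2$. The combinations $w_1+2w_2$ and $w_1+w_2/2$, and the
coefficient of $w_4$, agree with eqs.~(28), (31) and (32) there.
Equation~(\ref{first}) also shows why the forbidden widths start out small. There is
a geometric factor $\frac1{18}$ in the amplitude, and the Wess--Zumino and $f_K$
terms work against the leading one.

At strong breaking, with $g_\pm=g\to\infty$ and fixed weights, the two sides of
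eq.~(\ref{main}) have the same leading term:
\begin{equation}
\frac vs=\frac{2\sqrt g}{I+1}+O(1).
\label{strong}
\end{equation}
The forbidden $E2$ widths thus approach the allowed ones, and
$\liminf{\cal R}_M\ge1-6\theta-\eta$ whenever this number is positive. The selection
rule therefore has no protection at large breaking. A slow disappearance of the
isoscalar $E2$ amplitude was noticed numerically in ref.~\cite{Ab96}, and a square
root behavior is familiar from the large $N_C$ oscillator approximation \cite{KK90}.
Equation~(\ref{strong}) gives the exact rate at $N_C=3$. It also shows a dependence
on strangeness that is absent at first order: $\delta_\Xi/\delta_\Sigma$ tends to
$1$ at weak breaking and to $4/3$ at strong breaking.

\begin{table}[h]
\caption{\label{t2}Amplitude ratios ${\cal R}$ formed from the widths in tables 1
(SRA) and 4 (RRA) of ref.~\cite{HRSW}.}
\medskip
\centering
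\begin{tabular}{|l||c|c||c|c|}\hline
 &SRA, $E2$&SRA, $M1$&RRA, $E2$&RRA, $M1$\\ \hline\hline
$\Sigma^*\to\gamma\Sigma$&0.31&0.19&0.28&0.18\\
$\Xi^*\to\gamma\Xi$&0.24&0.14&0.28&0.18\\ \hline
\end{tabular}
\end{table}

The published widths show the sign found here. The inequality $0<s<v$ requires
$\sqrt{\Gamma_+}-\sqrt{\Gamma_-}=2\sqrt{\Gamma_0}$ for the three charge states of
$\Sigma^*\to\gamma\Sigma$, whereas $s>v>0$ would give a plus sign. The SRA values of
ref.~\cite{HRSW} satisfy $\sqrt{19.5}-\sqrt{1.82}\approx2\sqrt{2.35}$ for $E2$ and
$\sqrt{47.5}-\sqrt{1.72}\approx2\sqrt{7.79}$ for $M1$.

Table~\ref{t2} lists the corresponding ratios. A value ${\cal R}=0.19$ means
$s/v=0.68$, so the tiny forbidden widths conceal a $U$--spin violation of about
$30\%$. Since $(s+v)/2v=1/(1+{\cal R})$, the same effect lowers the $\Sigma^{*+}$
and $\Xi^{*0}$ amplitudes relative to their isovector parts. This is one source of
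the decrease with strangeness reported in ref.~\cite{HRSW}. By eq.~(\ref{avg}), a
weight that falls with $x$ contributes with the same sign as the distortion of the
wave functions.

To illustrate the size of the bounds, take constant weights and $g=6$. Then
$\Omega=\sqrt7$, and eq.~(\ref{main}) gives $0.12<{\cal R}<0.49$ for $\Sigma^*$ and
$0.12<{\cal R}<0.59$ for $\Xi^*$. The round values $\alpha^2=1$\,fm,
$\beta^2=0.5$\,fm and $\langle r^2\rangle_B=0.3\,{\rm fm}^2$ with $b=0$ give
$\chi=5/11$. Each forbidden $M1$ width is then at least $0.3\%$ of its allowed
partner. These inputs are not a fit. At such intermediate coupling the window is
wide, and for a given parameter set a numerical solution is more precise.

\section{Summary and Conclusions}

We have obtained the $U$--spin forbidden amplitudes of the slow rotator in exact
form, eqs.~(\ref{master})--(\ref{X}), for arbitrary soliton profiles. For a rising
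collective potential they lead to the bounds (\ref{main}) and (\ref{mainM}), which
involve no expansion in the symmetry breaking. Under the stated conditions the
forbidden amplitudes have a fixed sign and an explicit floor, and the negative sign
of $E2/M1$ is proved in all five channels. The small widths found in
ref.~\cite{HRSW} do not reflect a protected selection rule, as eq.~(\ref{strong})
shows.

These are statements about the collective model with the operators of
ref.~\cite{HRSW}, not about QCD. Condition (\ref{hyp}) always holds for the rigid
rotator, but we have not verified it for the numerical SRA profiles of that paper.
Nor have we verified the conditions on the weights for its parameter sets, which
have $f_K\neq f_\pi$. The criterion $\chi>0$ is only sufficient and may fail there.
Finally, our bounds compare decays within an isospin multiplet. They do not fix the
hyperon widths relative to $\Delta\to\gamma N$.

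\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

We prove eqs.~(\ref{pos})--(\ref{ratio}).

\medskip\noindent{\it Minimum property.}
Let $F_k\ge0$ have equal values at $x=0$ and be twice differentiable near a point
$x_0$ where some component vanishes. Then there is a component with $F_k(x_0)=0$ and
$(LF)_k(x_0)\ge0$.

For $0<x_0<1$ this is evident from eq.~(\ref{L}). At $x_0=1$ the second derivative
drops out, and both $F_k'$ and its coefficient are non-positive. At $x_0=0$ all
components vanish, and we choose the one with the smallest slope. For it
\[
(LF)_k=(n+2)F_k'+c_k^+(F'_{k+1}-F_k')+c_k^-(F'_{k-1}-F_k')\ge0 .
\]
The same holds for $L^\pm$.

As a consequence, an inequality $\partial_TF\ge(L-V)F$ with bounded $V(x)$ preserves
$F\ge0$, and likewise with $L^\pm$. To see this, apply the minimum property at the
first zero of $F+\varepsilon e^{CT}$ with $C>\max|V|$, and let $\varepsilon\to0$.

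\medskip\noindent{\it Positivity.}
Replacing $h_k$ by $|h_k|$ does not increase the form (\ref{form}). So if $h$ is a
real lowest state, $|h|-h$ is a non-negative solution of eq.~(\ref{eig}). If one
component of such a solution vanishes inside $(0,1)$, it vanishes identically by the
strong maximum principle. The couplings $c^\pm_k$ then force the other components to
vanish too. Hence every lowest state has one strict sign on $(0,1)$. It is therefore
unique and not orthogonal to $\Phi^0$.

Let $h(T)$ solve $\partial_Th=(L-\U)h$ with $h(0)=1$. This is a heat equation on the
compact group, so $h(T)$ converges, with derivatives, to a positive multiple of the
lowest state. We have $h(T)\ge0$. The argument leading to eq.~(\ref{inter}) gives
\[
\partial_T\xi^\pm=(L^\pm-\Delta_\pm-\U)\xi^\pm+\U'h,\qquad \xi^\pm(0)=0 .
\]
The $\xi_k^\pm$ coincide at $x=0$ because $K\Phi$ is smooth. Thus $\xi^\pm\ge0$, and
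so $u\ge0$.

The differences $d_k=h_{k+1}-h_k$ vanish at $T=0$ and at $x=0$. They obey
\begin{align*}
\partial_Td_k={}&xy\,d_k''+[(n+2)y-(k+2)x]\,d_k'-\U d_k+x\,u_k\\
&+\frac1x\big[y\,c^+_{k+1}d_{k+1}+c_k^-d_{k-1}-(y\,c_k^++c_{k+1}^-)\,d_k\big].
\end{align*}
In the last bracket the off-diagonal coefficients are non-negative. The sum of all
coefficients is $-(n+2)y+2mx\le0$, since $m\le0$ for these $k$. The same first-zero
argument gives $d_k\ge0$. Letting $T\to\infty$, the lowest state has
$\xi^\pm,u,\omega\ge0$.

Since $h$ decreases, $h_k(0)>0$. For the other endpoint, eq.~(\ref{L}) gives
$(x^{n+2}y\,h_0')'\le Ch_0$ with $C=\max|\U|$. Integration from $x$ to $1$ yields
$x^{n+2}u_0\le Ch_0$. So $\ln h_0$ stays finite at $x=1$, and $h_k\ge h_0>0$ on
$[0,1]$. This proves eq.~(\ref{pos}).

\medskip\noindent{\it Bounds on the slopes.}
In passing from $L$ to $L^+$ the coefficient $c_k^+$ changes by $J-M$, and in
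passing to $L^-$ by $-(J+M+1)$. In both cases the drift changes by $y-x$. Hence
\begin{equation}
(L^\pm-\U)h=-y\,\xi^\pm+x\,u .
\label{Lh}
\end{equation}
We drop the label $\pm$. Let $\varrho=\min_{k,x}\xi_k/h_k\ge0$ and apply the minimum
property to $\xi-\varrho h$. At its zero, eqs.~(\ref{inter}) and (\ref{Lh}) give
\[
\U'\le\varrho\,(y\varrho+\Delta)-\varrho\,x\,\frac uh\le\varrho^2+\Delta\varrho .
\]
Thus $\varrho\ge\kappa_\Delta(g_-)$.

Now let $\varrho=\max_{k,x}\sqrt y\,\xi_k/h_k$. It is positive and is attained at
some $x<1$. Apply the minimum property to $\varrho\,h/\sqrt y-\xi$. The cross term
from the second derivative cancels the term $xu$ of eq.~(\ref{Lh}). With
$D_0=\Delta-(n+3)/2$ one is left with
\[
\U'\ge\varrho^2+\varrho\Big[\frac{D_0}{\sqrt y}+\frac{(2k+1)\,x}{4y^{3/2}}\Big].
\]
In all our cases $D_0\ge-\frac12$, and $0\le y^{-1/2}-1\le x/(2y^{3/2})$. The
bracket is therefore at least $D_0$, and $\varrho\le\kappa_{D_0}(g_+)$. This proves
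eq.~(\ref{slope}).

\medskip\noindent{\it The two components of the $\Sigma$.}
Put $\tilde h=\sqrt y\,h_1$ and ${\cal L}=xy\,\partial_x^2+(3y-x)\partial_x-\U$.
Equation~(\ref{L}) becomes
\[
{\cal L}h_0+\frac{\sqrt y\,\tilde h-y\,h_0}x=0,\qquad
{\cal L}\tilde h+\Big(\frac32-\frac x{4y}\Big)\tilde h
+\frac{2(\sqrt y\,h_0-\tilde h)}x=0 .
\]
The ratio $\tilde h/h_0$ equals $1$ at $x=0$ and $0$ at $x=1$. Suppose it had an
interior maximum $\varrho>1$. There ${\cal L}\tilde h/\tilde h\le{\cal L}h_0/h_0$,
that is,
\[
\frac32-\frac x{4y}+\frac2x\Big(\frac{\sqrt y}\varrho-1\Big)
-\frac{\varrho\sqrt y-y}x\ge0 .
\]
The left side decreases with $\varrho$. At $\varrho=1$ it equals
$\frac32-\frac x{4y}-\frac{2+\sqrt y}{1+\sqrt y}<0$. This contradiction proves
eq.~(\ref{ratio}).

\begin{thebibliography}{99}
\bibitem{CLAS} S. Taylor et al. (CLAS), hep-ex/0503014; D. Keller et al. (CLAS),
Phys. Rev. D83 (2011) 072004; arXiv:1111.5444.
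\bibitem{SELEX} V. V. Molchanov et al. (SELEX), Phys. Lett. B590 (2004) 161.
\bibitem{Li73} H. J. Lipkin, Phys. Rev. D7 (1973) 846.
\bibitem{Sch95} C. L. Schat, C. Gobbi and N. N. Scoccola, Phys. Lett. B356 (1995) 1.
\bibitem{Ab96} A. Abada, H. Weigel and H. Reinhardt, Phys. Lett. B366 (1996) 26.
\bibitem{HRSW} T. Haberichter, H. Reinhardt, N. N. Scoccola and H. Weigel,
Nucl. Phys. A615 (1997) 291.
\bibitem{Sch92} B. Schwesinger and H. Weigel, Nucl. Phys. A540 (1992) 461.
\bibitem{LM04} R. F. Lebed and D. R. Martin, hep-ph/0404273.
\bibitem{Je12} E. Jenkins, arXiv:1111.2055.
\bibitem{Bu93} M. N. Butler, M. J. Savage and R. P. Springer, Nucl. Phys. B399
(1993) 69.
\bibitem{FM21} R. Flores-Mendieta et al., arXiv:2109.04195.
\bibitem{Kim05} H.-Ch. Kim, M. Polyakov, M. Prasza{\l}owicz, G.-S. Yang and
K. Goeke, hep-ph/0503237.
\bibitem{KK20} J.-Y. Kim and H.-Ch. Kim, arXiv:2002.05980.
\bibitem{Ya88} H. Yabu and K. Ando, Nucl. Phys. B301 (1988) 601.
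\bibitem{GPT} F. A. Gr\"unbaum, I. Pacharoni and J. Tirao, math/0108042.
\bibitem{Ig11} M. D. de la Iglesia, arXiv:1107.3733.
\bibitem{PW} M. H. Protter and H. F. Weinberger, {\it Maximum Principles in
Differential Equations} (Prentice-Hall, 1967).
\bibitem{LiM92} H. J. Lipkin and M. A. Moinester, Phys. Lett. B287 (1992) 179.
\bibitem{KK90} D. B. Kaplan and I. R. Klebanov, Nucl. Phys. B335 (1990) 45;
K. M. Westerberg and I. R. Klebanov, Phys. Rev. D50 (1994) 5834.
\end{thebibliography}

\end{document}
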